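\documentclass[graybox]{svmult}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title*{Waring's problem with powers lying in large gaps between prime numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Let $k\ge2$, and let $d$ be the least positive integer not dividing $k$. We prove that every large integer $N$ is a sum of $(k+2)^2$ perfect $k$-th powers, each at distance at least
$$
c_k\log N\log_2N\left(\frac{\log_2N}{\log_3N}\right)^{1/d}
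$$
from every prime. For $k=1$ the same holds with three summands.}

\section{Introduction}

Let $G(X)$ be the largest gap between consecutive primes up to $X$. Rankin \cite{Ra} showed in 1938 that\footnote{We write $\log_j$ for the $j$-fold iterated logarithm.}
\begin{equation}\label{Rankin}
G(X)\gg\frac{\log X\log_2X\log_4X}{(\log_3X)^2}.
\end{equation}
The order of this bound was first improved in 2014, by Ford, Green, Konyagin and Tao \cite{FGKT} and by Maynard \cite{M}, and the five authors together then gained a factor $\log_3X$ \cite{FGKMT}. There were two further advances in 2026 (see \cite{Fr} for an account). The second, due to OpenAI \cite{OAI}, uses a new sieve weight to give
\begin{equation}\label{record}
G(X)\gg\frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}.
\end{equation}
Cram\'er's model suggests that the true order is $\log^2X$.

Much less is known about where long gaps can be placed. Let $\Delta(n)$ be the distance from $n$ to the nearest prime. Ford, Heath-Brown and Konyagin \cite{FHK} found, for each $k$, infinitely many $k$-th powers $n$ with $\Delta(n)$ at least of the order in \eqref{Rankin}, where $X=n$. They called such numbers \emph{prime avoiding}. Maier and Rassias \cite{MR} gained a factor $\log_3n$, even for powers of primes. In another direction, Gabdullin and Radomskii \cite{GR} proved that every large $N$ is a sum $n_1+n_2$ with $\Delta(n_i)\ge\log N(\log_2N)^{1/325565}$. Radomskii \cite{Rad} has since adapted the weight of \cite{OAI} to polynomials, obtaining runs of composite values of length $\gg\log X\log_2X$; a version of that paper also takes up bases of order two.

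Here we show that prime avoiding powers are plentiful enough to solve Waring's problem. The gaps that contain them are longer than those of \cite{FHK} and \cite{MR} by a power of $\log_2N$.

\begin{thm}\label{thm1}
Let $k\ge2$ and $s\ge(k+2)^2$, and let $d$ be the least positive integer not dividing $k$. There is $c=c(k,s)>0$ such that every sufficiently large $N$ has a representation $N=m_1^k+\dots+m_s^k$ in positive integers with
\[
\Delta(m_i^k)\ge c\log N\log_2N\left(\frac{\log_2N}{\log_3N}\right)^{1/d}\qquad(1\le i\le s).
\]
\end{thm}

\begin{thm}\label{thm2}
Every sufficiently large $N$ is a sum $m_1+m_2+m_3$ of positive integers with
\[
\Delta(m_i)\gg\frac{\log N(\log_2N)^{3/2}}{(\log_3N)^{1/2}}\qquad(1\le i\le3).
\]
\end{thm}

These lengths fall short of \eqref{record}, and we do not improve the bound for $G(X)$ itself.

The weight of \cite{OAI} gives gaps of length $\log N\log_2N$ when nothing is assumed about residues modulo small primes. The additional factor in \eqref{record} comes from the Erd\H{o}s--Rankin construction, which makes the centre of the gap congruent to one fixed number modulo every prime in a long range. A sum of such centres lies in a single residue class, so it cannot equal an arbitrary $N$. We impose the congruence only at primes outside the kernel of a Dirichlet character. This use of characters is familiar from the work of Richards \cite{Ri} on sums of two squares and of Shiu \cite{Sh} on congruent primes. The new step is to give the summands different characters, whose kernels \emph{cover} the whole group. Then at each prime some summands remain free, and the equation can be solved.

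\section{Sieve estimates}

We fix $k$ and $s$ as in Theorem \ref{thm1}, or else take $k=1$ and $s=3$. In both cases $d$ is the least positive integer not dividing $k$, so $d$ is a prime power and $2\le d\le k+1$. Implied constants may depend on $k$ and $s$, and on $\eps$ where it occurs. The letters $p$ and $\ell$ denote primes, and $p_0$ is a sufficiently large constant depending on $k$ and $s$. The number $x$ is large, and $x\le y\le x\log^2x$.

We begin by choosing the characters.

\begin{lem}\label{chars}
There are an integer $q=q(k,s)$, divisible by all primes up to $p_0$, and even characters $\chi_1,\dots,\chi_s$ modulo $q$, each of order $d$, with the following property. For every $p\nmid q$, the number of $i$ with $\chi_i(p)=1$ is at least three if $k\ge2$, and is one or three if $k=1$.
\end{lem}

\begin{proof}
Take distinct primes $\ell_1,\ell_2\equiv1\pmod{2d}$ and characters $\xi_1,\xi_2$ of order $d$ to these moduli. Both are even. Put $q=\ell_1\ell_2\prod_{p\le p_0}p$. The characters $\xi_1^t\xi_2$ and $\xi_1\xi_2^t$ with $0\le t<d$ give $2d-1$ distinct characters modulo $q$, all of order $d$. The $d$-th roots of unity form a cyclic group of prime power order, so for $p\nmid q$ one of $\xi_1(p),\xi_2(p)$ is a power of the other. Hence one of our characters equals $1$ at $p$.

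If $k\ge2$ we list each character at least three times, which is possible since $3(2d-1)\le6k+3\le s$. If $k=1$ we take $\xi_1$, $\xi_2$ and $\xi_1\xi_2$.
\qed
\end{proof}

\begin{lem}\label{sieve}
Let $T\ge z\ge2$. Remove from an interval of length $T$ the integers in $\kappa(p)\le\min(2,p-1)$ residue classes modulo $p$, for each $p\le z$. The number that remain is
$\ll T\exp\big(-\sum_{p\le z}\kappa(p)/p\big)$.
\end{lem}

\begin{proof}
This is Brun's upper bound sieve \cite[Theorem 2.2]{HR}.
\qed
\end{proof}

The next lemma replaces the Erd\H{o}s--Rankin construction.

\begin{lem}\label{survivors}
Let $\chi$ be one of the $\chi_i$, and let $b$ be a positive integer with $(b,q)=1$, $\chi(b)^k\ne1$ and $b^k\le y$. Suppose that the integer $a$ satisfies
\begin{equation}\label{centre}
qa\equiv b\pmod p\qquad(p\le x,\ p\nmid q,\ \chi(p)\ne1)
\end{equation}
and
\begin{equation}\label{generic}
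\sum_{\substack{p\le x,\ \chi(p)=1\\ p\,\mid\,(qa)^k-b^k}}\frac1p\le1.
\end{equation}
Then the number of $u$ with $|u|\le y$ for which $a^k+u$ is divisible by no prime $p\le x$ is
\[
\ll\frac{y}{\log x}\left(\frac{\log_2x}{\log x}\right)^{1/d}.
\]
\end{lem}

\begin{proof}
For such a $u$ put $n=|b^k+q^ku|$. Then $(n,q)=1$ and $1\le n\le2q^ky$. No prime in \eqref{centre} divides $n$, because it would then divide $a^k+u$. Since $\chi$ is even we have $\chi(n)=\chi(b)^k\ne1$, so $n$ has a prime factor $\ell$ with $\chi(\ell)\ne1$, and this must exceed $x$. Thus $n=\ell v$, where $v\le V:=2q^ky/x\ll\log^2x$ and every prime factor $p$ of $v$ has $\chi(p)=1$.

Fix $v$. Then $u=u_0+vt$, with $t$ in an interval of length $2y/v\ge\sqrt x$. For $p\le\sqrt x$ and $p\nmid qv$ we have both $p\nmid b^k+q^ku$ and $p\nmid a^k+u$. Each condition excludes one class of $t$ modulo $p$, and the two classes differ unless $p\mid(qa)^k-b^k$. Mertens' theorem for progressions gives
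\[
\sum_{p\le z,\ \chi(p)=1}\frac1p=\frac{\log_2z}{d}+O(1).
\]
By \eqref{generic} and Lemma \ref{sieve}, the number of $t$ is therefore
\[
\ll\frac{y}{(\log x)^{1+1/d}}\cdot\frac1v\prod_{p\mid v}e^{2/p}.
\]
It remains to sum over $v$, using
\[
\sum_v\frac1v\prod_{p\mid v}e^{2/p}\le\prod_{p\le V,\ \chi(p)=1}\left(1+\frac{e^{2/p}}{p-1}\right)\ll(\log_2x)^{1/d}.
\]
\qed
\end{proof}

\section{Roots of $X^k+u$ and prime ideals}

Let $\rho_u(p)$ be the number of roots of $X^k+u$ modulo $p$, and put
\[
\PP=\{p:\ x^{10}<p\le e^x\}.
\]
We need to know that $\rho_u(p)$ is at least $1$ on average over $\PP$. Lemma 3.1 of \cite{FHK} is a statement of this kind with a loss of $|u|^\eps$. For most $u$ we can afford to lose only a constant.

\begin{lem}\label{roots}
There are numbers $\delta_u\in[x^{-1/5},1]$, for $|u|\le y$, such that
\begin{equation}\label{deltasum}
\sum_{|u|\le y}(\delta_u^{-1}-1)\ll\frac{x}{\log x}
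\end{equation}
and, for $x^{-1/2}\le\tau\le x^{-1/4}$,
\[
\sum_{p\in\PP}\frac{\rho_u(p)}{p^{1+\tau}}\ge\log\frac{\delta_u}{\tau\log x}-O(1).
\]
\end{lem}

As in \cite{FHK}, we pass to a number field and trace a possible exceptional zero to a quadratic subfield. For this we use a result of Stark \cite[Lemmas 3 and 8]{St}.

\begin{lem}\label{Stark}
Let $K$ be a number field of degree $n>1$ and absolute discriminant $d_K$. Then $\zeta_K$ has at most one zero $z$ with $|1-z|\le(4\,n!\log d_K)^{-1}$. Such a zero is real and simple, and it is a zero of the zeta function of a quadratic subfield of $K$.
\end{lem}

\begin{proof}[of Lemma \ref{roots}]
Let $K$ be generated by a root of $X^k+u$. If $u=0$ then $K=\QQ$. Otherwise $d_K$ divides $k^k|u|^{k-1}$, so in all cases $d_K\le x^{2k}$. Let $a_K(p)\le k$ be the number of prime ideals of norm $p$. By Dedekind's theorem, $a_K(p)\le\rho_u(p)$ for $p>x^{10}$.

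Put $\sigma=1+\tau$ and $\sigma_0=1+1/\log x$. We have $\log\zeta_K(t)=\sum_pa_K(p)p^{-t}+O(1)$ for $t>1$, and also
\[
\sum_{p\le x^{10}}(p^{-\sigma}-p^{-\sigma_0})\ll1,\qquad\sum_{p>e^x}p^{-\sigma}\ll1.
\]
It follows that
\begin{equation}\label{int}
\sum_{p\in\PP}\frac{\rho_u(p)}{p^{\sigma}}\ge\log\frac{\zeta_K(\sigma)}{\zeta_K(\sigma_0)}-O(1)
=-\int_\sigma^{\sigma_0}\frac{\zeta_K'}{\zeta_K}(t)\,dt-O(1).
\end{equation}
For $1<t\le2$ the Hadamard factorization gives
\begin{equation}\label{Had}
-\frac{\zeta_K'}{\zeta_K}(t)=\frac1{t-1}-\sum_z{\rm Re}\,\frac1{t-z}+O(\log x),
\end{equation}
where $z$ runs over the non-trivial zeros. The left side is positive, so the sum over $z$ is $O(\log x)$ at $t=\sigma_0$.

Let $c_0=c_0(k)>0$ be small. If $|1-z|\ge c_0/\log x$ and $1<t\le\sigma_0$, then $|\sigma_0-z|\ll|t-z|$, whence ${\rm Re}\,(t-z)^{-1}\ll{\rm Re}\,(\sigma_0-z)^{-1}$. These zeros therefore contribute $O(1)$ to the integral in \eqref{int}. If there is no other zero, the required inequality holds with $\delta_u=1$.

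Call the remaining $u$ exceptional; they are non-zero. For such a $u$, Lemma \ref{Stark} shows that there is just one further zero $\beta$. It is a real zero of the $L$-function of a primitive quadratic character whose conductor $q_1$ divides $d_K$. By the Landau--Page theorem \cite[Chapter 14]{Da}, this character is the same for all exceptional $u$, provided $c_0$ is small enough. Siegel's theorem \cite[Chapter 21]{Da} gives $1-\beta\gg q_1^{-1/10}$, and in particular $q_1\gg\log^{10}x$. Since
\[
\int_\sigma^{\sigma_0}\frac{dt}{t-\beta}\le\log\frac1{1-\beta},
\]
we may take $\delta_u=q_1^{-1/10}$. Every prime factor of $q_1$ divides $ku$, and $q_1$ divides four times its radical, so $q_1\mid4ku$. Thus $q_1\le x^2$ and $\delta_u\ge x^{-1/5}$. There are $O(y/q_1)$ exceptional $u$, and they contribute $O(yq_1^{-9/10})=O(y/\log^9x)$ to \eqref{deltasum}.
\qed
\end{proof}

\section{Sums of $k$-th powers in residue classes}

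Put $P=(N/s)^{1/k}$, and let $\mathcal M$ be the set of integer vectors $\bfm\in(P/2,2P]^s$ with $m_1^k+\dots+m_s^k=N$.

\begin{lem}\label{Waring}
There are a constant $\eta=\eta(k,s)>0$, a number $R\gg P^{s-k}$, and probability measures $\nu_p$ on $(\ZZ/p\ZZ)^s$ with the following properties.
\begin{enumerate}
\item[(a)] Uniformly for squarefree $D$ and $\ba\in\ZZ^s$,
\[
\#\{\bfm\in\mathcal M:\ \bfm\equiv\ba\ ({\rm mod}\ D)\}=R\prod_{p\mid D}\nu_p(\ba)+O(P^{s-k-\eta}).
\]
\item[(b)] Under $\nu_p$, any two distinct coordinates take any given pair of values with probability $p^{-2}(1+O(1/p))$.
\item[(c)] If $p>p_0$ and $\sum a_i^k\equiv N\pmod p$, and if $k=1$ or $\ba\not\equiv\mathbf 0\pmod p$, then $\nu_p(\ba)\ge p^{-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $k=1$, let $\nu_p$ be uniform on the plane $a_1+a_2+a_3\equiv N$. Then (b) and (c) are clear. The point $(m_1,m_2)$ ranges over a convex polygon of area $R\gg P^2$ and perimeter $O(P)$, and counting lattice points gives (a).

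For $k\ge2$ we use the circle method as in \cite[Chapter 2]{Va}, checking uniformity in $D$. With $e(t)=e^{2\pi it}$, put
\begin{gather*}
f_i(\alpha)=\sum_{\substack{P/2<m\le2P\\ m\equiv a_i\ ({\rm mod}\ D)}}e(\alpha m^k),\qquad
v(\beta)=\int_{P/2}^{2P}e(\beta t^k)\,dt\ll\frac{P}{1+P^k|\beta|},\\
S(h/r;a,D)=\frac1{rD}\sum_{l=1}^re\big(h(a+Dl)^k/r\big)\qquad((h,r)=1).
\end{gather*}
The greatest common divisor of $r$ and the non-constant coefficients of $h(a+Dl)^k$ divides $D^k$. Hua's bound for complete sums \cite[Theorem 7.1]{Va} therefore gives
\begin{equation}\label{Hua}
S(h/r;a,D)\ll r^{-1/k+\eps},
\end{equation}
uniformly in $a$ and $D$.

The count in (a) is $\int_0^1f_1(\alpha)\cdots f_s(\alpha)e(-\alpha N)\,d\alpha$. Take as major arcs the intervals $|\alpha-h/r|\le P^{1/10-k}$ with $r\le P^{1/10}$. Detecting the congruence by additive characters, we see that $f_i$ is an average of Weyl sums with leading coefficient $\alpha$. So on the minor arcs Weyl's inequality gives $f_i(\alpha)\ll P^{1-2^{1-k}/10+\eps}$. By orthogonality, dropping the congruence can only increase an even moment of $f_i$. Hence Vinogradov's mean value theorem \cite{BDG} gives $\int_0^1|f_i|^{k(k+1)}\ll P^{k^2+\eps}$. As $s>k(k+1)$, H\"older's inequality shows that the minor arcs contribute $O(P^{s-k-\eta})$.

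On the major arcs, splitting $m$ into $r$ classes modulo $rD$ gives
\[
f_i(h/r+\beta)=S(h/r;a_i,D)v(\beta)+O\big(r(1+P^k|\beta|)\big).
\]
The error here is $O(P^{1/5})$ and the arcs have measure $O(P^{3/10-k})$, so the total error is $O(P^{s-k-1/2})$. By \eqref{Hua} and the bound for $v$, we may complete the sum over $r$ and the integral over $\beta$ at a cost $O(P^{s-k-\eta})$. The main term is then
\begin{equation}\label{mainterm}
\mathfrak J\sum_{r\ge1}\ \sum_{\substack{h\ ({\rm mod}\ r)\\(h,r)=1}}e(-hN/r)\prod_{i=1}^sS(h/r;a_i,D),
\end{equation}
where $\mathfrak J=\int_{\mathbb R}v(\beta)^se(-\beta N)\,d\beta$. Here $\mathfrak J\gg P^{s-k}$, because $(P,\dots,P)$ is an interior point of the box.

Define
\[
\mu_p(\ba)=\lim_{j\to\infty}p^{j(1-s)}\,\#\Big\{\bfm\ ({\rm mod}\ p^j):\ \bfm\equiv\ba\ ({\rm mod}\ p),\ \sum m_i^k\equiv N\ ({\rm mod}\ p^j)\Big\}
\]
and $\sigma_p=\sum_{\ba\ ({\rm mod}\ p)}\mu_p(\ba)$. The series in \eqref{mainterm} converges absolutely. By orthogonality and the Chinese remainder theorem it equals $\prod_{p\mid D}\mu_p(\ba)\prod_{p\nmid D}\sigma_p$. The product $\prod_p\sigma_p$ is the usual singular series, which is $\gg1$ since $s>4k$ \cite[Theorem 4.6]{Va}. So (a) holds with $\nu_p=\mu_p/\sigma_p$ and $R=\mathfrak J\prod_p\sigma_p$.

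Next, $\mu_p(\ba)$ is the series in \eqref{mainterm} with $D=p$ and with $r$ restricted to $1,p,p^2,\dots$. Sum this over all but two coordinates of $\ba$. Each summed factor becomes $S(h/r;0,1)$, and each of the other two is at most $1/p$ in absolute value. The term $r=1$ gives $p^{-2}$, and by \eqref{Hua} the others give $O(p^{-3})$, since $s-2>3k$. In particular $\sigma_p=1+O(1/p)$. We also have $\sigma_p\gg1$, because the singular series is $\gg1$ and, by \eqref{Hua}, the product of its other factors is $O(1)$. This proves (b). In the situation of (c), Hensel's lemma gives $\mu_p(\ba)=p^{1-s}$, and $\sigma_p\le p$.
\qed
\end{proof}

\section{A sieve weight}

The construction in this section is that of \cite{OAI}; see also \cite{Rad}. We state it for general events, and we smooth the coefficients so that only a lower bound for their densities is required.

\begin{lem}\label{weight}
Let $J$ be a set with $|J|\le x$. For each $p\in\PP$, let $E_{j,p}$ $(j\in J)$ be events in a finite probability space $(\Omega_p,\nu_p)$. Suppose that their probabilities $g_j(p)$ satisfy
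\[
g_j(p)\le 2k/p,\qquad\nu_p(E_{j,p}\cap E_{l,p})\le2g_j(p)g_l(p)\quad(j\ne l).
\]
Put $h_j(p)=g_j(p)/(1-g_j(p))$ and
\[
B_j=\int_{x^{-1/2}}^{x^{-1/4}}\Big(\prod_{p\in\PP}\big(1+h_j(p)p^{-\tau}\big)-1\Big)\,d\tau .
\]
Assume that every $B_j$ is positive and that $\sum_j1/B_j\le x$. Then there is a real function $F$ on the product space $\prod_{p\in\PP}\Omega_p$ such that
\begin{enumerate}
\item[(a)] $\EE F\ge1/2$;
\item[(b)] wherever $F>0$, for every $j\in J$ at least one of the events $E_{j,p}$ occurs;
\item[(c)] $F$ is a sum of at most $e^{17x}$ functions, each bounded by $e^{8x}$ and each depending only on a set of coordinates $p$ whose product is at most $e^{8x}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi_{j,p}$ equal $-1$ on $E_{j,p}$ and $h_j(p)$ elsewhere. Then $|\psi_{j,p}|\le1$ and
\begin{equation}\label{moments}
\EE\psi_{j,p}=0,\qquad\EE\psi_{j,p}^2=h_j(p),\qquad|\EE\psi_{j,p}\psi_{l,p}|\le h_j(p)h_l(p)\quad(j\ne l).
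\end{equation}
Extend $h_j$ and $\psi_{j,\cdot}$ multiplicatively. For a given $j$, the variable $r$ will run over the squarefree products of primes $p\in\PP$ with $h_j(p)>0$. Put $\theta=x^{-1/2}$ and
\[
\lambda_j(1)=1,\qquad\lambda_j(r)=-\frac1{B_j}\int_\theta^{x^{-1/4}}r^{-\tau}\,d\tau\quad(r>1).
\]
By the definition of $B_j$,
\begin{equation}\label{lambda}
\sum_{r>1}|\lambda_j(r)|h_j(r)=1,\qquad|\lambda_j(r)|\le\frac{r^{-\theta}}{B_j\log r}\le xr^{-\theta}\quad(r>1).
\end{equation}
Since $|\lambda_j(r)|$ decreases for $r>1$, we also have
\begin{equation}\label{pdiv}
\sum_{r:\ p\mid r}|\lambda_j(r)|h_j(r)\le(x+1)h_j(p)\ll x/p.
\end{equation}

For a vector $\br=(r_j)_{j\in J}$, write $n(\br)$, $\lambda(\br)$, $h(\br)$ and $\psi_\br$ for the products over $j$ of $r_j$, $\lambda_j(r_j)$, $h_j(r_j)$ and $\psi_{j,r_j}$. Let $\RR$ be the set of $\br$ with pairwise coprime entries and $n(\br)\le e^{4x}$. We claim that for all real coefficients $\gamma(\br)$,
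\begin{equation}\label{orth}
\EE\Big(\sum_{\br\in\RR}\gamma(\br)\psi_\br\Big)^2=\big(1+O(x^{-8})\big)\sum_{\br\in\RR}\gamma(\br)^2h(\br).
\end{equation}
Indeed, terms with different values of $n(\br)$ are orthogonal. The functions $\psi_\br/\sqrt{h(\br)}$ with $n(\br)=n$ have as Gram matrix the tensor product, over $p\mid n$, of the Gram matrices of the $\psi_{j,p}/\sqrt{h_j(p)}$. By \eqref{moments}, each factor has diagonal entries $1$ and other entries $O(1/p)$, so its eigenvalues are $1+O(x^{-9})$. There are at most $x$ factors, and \eqref{orth} follows.

Let $I=\sum_\br\lambda(\br)^2h(\br)\ge1$, the sum being over all $\br$, and give $\br$ the probability $\lambda(\br)^2h(\br)/I$. Its entries are then independent. From \eqref{lambda} and the inequality $r^\theta-1\le\theta r^\theta\log r$, the mean of $r_j^\theta$ is at most
\[
1+\sum_{r>1}\lambda_j(r)^2h_j(r)(r^\theta-1)\le1+\theta/B_j .
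\]
Markov's inequality now gives
\begin{equation}\label{tail}
{\rm Prob}\big(n(\br)>e^{2x}\big)\le\exp\Big(-2\theta x+\theta\sum_j1/B_j\Big)\le e^{-\sqrt x}.
\end{equation}
By \eqref{lambda} and \eqref{pdiv}, a given $p$ divides $r_j$ with probability $O(x^2/p)$. So the probability that some two entries share a factor is $\ll x^6\sum_{p\in\PP}p^{-2}\ll x^{-4}$. It follows from \eqref{orth} that
\[
\Phi=\sum_{\br\in\RR}\lambda(\br)\psi_\br\qquad\text{satisfies}\qquad\EE\Phi^2=(1+o(1))I.
\]

Fix $j$. At a point where none of the events $E_{j,p}$ occurs, we have $\psi_{j,r}=h_j(r)$ for all $r$. There $\Phi$ agrees with
\[
\Phi_j=\sum_{\substack{\br\in\RR\\ r_j=1}}\kappa_j(n(\br))\lambda(\br)\psi_\br,\qquad\text{where}\quad
\kappa_j(n)=\sum_{\substack{r\le e^{4x}/n\\(r,n)=1}}\lambda_j(r)h_j(r).
\]
By \eqref{lambda}, $\kappa_j(n)$ is the sum of $|\lambda_j(r)|h_j(r)$ over the omitted $r$, so it lies in $[0,1]$. If $n\le e^{2x}$, then \eqref{lambda} and \eqref{pdiv} give
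\[
\kappa_j(n)\ll\sum_{p\mid n}\frac xp+xe^{-2\sqrt x}\prod_{p\in\PP}(1+h_j(p))\ll x^{-8},
\]
since the product is $x^{O(1)}$. Hence $\EE\Phi_j^2\ll x^{-16}I$, by \eqref{orth} and \eqref{tail}.

The function $F=\Phi^2-\sum_j\Phi_j^2$ therefore satisfies (a) and (b). Finally, if $n\le e^{4x}$ is a product of $\omega$ primes from $\PP$, then $x^\omega\le n$. So $|\RR|\le e^{8x}$, and $|\lambda(\br)|\le e^{4x}$ on $\RR$. Expanding the squares gives (c).
\qed
\end{proof}

\section{Main argument}

Let $N$ be large, and let $P$, $\mathcal M$, $\eta$, $R$ and $\nu_p$ be as in Lemma \ref{Waring}. Set
\[
x=\frac{\eta\log P}{20s+50},\qquad Q=\prod_{p\le x}p,\qquad
y=c_1x\log x\left(\frac{\log x}{\log_2x}\right)^{1/d},
\]
where $c_1=c_1(k,s)\in(0,1]$ is small. No implied constant below depends on $c_1$. Both theorems are consequences of the next lemma.

\begin{lem}\label{main}
There is an $\bfm\in\mathcal M$ such that $m_i^k+u$ has a prime factor not exceeding $e^x$ whenever $1\le i\le s$ and $|u|\le y$.
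\end{lem}

Indeed, we may assume that $\eta\le1$, and then $m_i^k+u\ge(P/2)^k-y>e^x$. So these numbers are all composite, and $\Delta(m_i^k)>y$. Since $x\asymp\log N$, the number $y$ has the size required in Theorems \ref{thm1} and \ref{thm2}.

To prove the lemma we first choose the class $\ba$ of $\bfm$ modulo $Q$. Each $\chi_i$ has order $d$, and $d\nmid k$, so there is $b_i\in[1,q]$ coprime to $q$ with $\chi_i(b_i)^k\ne1$. We shall arrange that each triple $(\chi_i,b_i,a_i)$ satisfies the hypotheses of Lemma \ref{survivors}, and that
\begin{equation}\label{mass}
\nu_p(\ba)\ge p^{-s}\qquad(p\le x).
\end{equation}
For $p\mid q$, take any class satisfying \eqref{mass}; one exists because $\nu_p$ is a probability measure. For $p\nmid q$, call the index $i$ \emph{free} if $\chi_i(p)=1$. If $i$ is not free, define $a_i$ modulo $p$ by $qa_i\equiv b_i$, so that \eqref{centre} holds. If $i$ is free, call a value of $a_i$ \emph{bad} if $(qa_i)^k\equiv b_i^k\pmod p$. There are at most $k$ bad values.

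Suppose first that $k\ge2$. By Lemma \ref{chars} at least three indices are free. Give all but two of the free $a_i$ values that are neither zero nor bad. The congruence $\sum a_i^k\equiv N$ becomes $X^k+Y^k\equiv n\pmod p$ in the two remaining variables, and by avoiding at most $k$ further values in our last choice we can make $n\not\equiv0$. By Weil's theorem there are then $p+O(\sqrt p)$ solutions, of which at most $2k^2$ have a bad coordinate. As $p>p_0$, we can pick a solution with none. The sums in \eqref{generic} are now empty, and \eqref{mass} follows from Lemma \ref{Waring}(c).

Now suppose that $k=1$. Before making the choices above, we replace $b_1$ by $b_1+qt$ for a suitable integer $t$ with $0\le t<\lfloor x\rfloor$. This leaves $\chi_1(b_1)$ unchanged and keeps $b_1\le y$. Put $M=qN-b_1-b_2-b_3$. The mean over $t$ of
\[
\sum_{p\le x,\ p\nmid q,\ p\mid M}\frac1p
\]
is at most $2\sum_pp^{-2}<1$, so we can fix $t$ to make this sum at most $1$. If all three indices are free at $p$, we solve $a_1+a_2+a_3\equiv N\pmod p$ with no bad coordinate. If only $i$ is free, the congruence forces $qa_i\equiv b_i+M$, and this value is bad only when $p\mid M$. So \eqref{generic} holds, and \eqref{mass} again follows from Lemma \ref{Waring}(c).

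In either case, let $J$ be the set of pairs $(i,u)$ with $|u|\le y$ and $(a_i^k+u,Q)=1$. If $\bfm\equiv\ba\pmod Q$, the conclusion of Lemma \ref{main} holds for all pairs outside $J$. By Lemma \ref{survivors},
\begin{equation}\label{Jsize}
|J|\ll c_1x.
\end{equation}

We deal with $J$ by applying Lemma \ref{weight} with $\Omega_p=(\ZZ/p\ZZ)^s$. For $j=(i,u)$ and $p\in\PP$, let $E_{j,p}$ be the event that $p\mid m_i^k+u$. Lemma \ref{Waring}(b) gives
\[
g_j(p)=\frac{\rho_u(p)}p\big(1+O(1/p)\big)\le\frac{2k}p .
\]
It also gives the required bound for the intersection of two events with different indices $i$. Two distinct events with the same $i$ are disjoint, since $p>2y$. By Lemma \ref{roots}, for $x^{-1/2}\le\tau\le x^{-1/4}$ we have
\[
\prod_{p\in\PP}\big(1+h_j(p)p^{-\tau}\big)\gg\exp\Big(\sum_{p\in\PP}\frac{\rho_u(p)}{p^{1+\tau}}\Big)\gg\frac{\delta_u}{\tau\log x}.
\]
Integrating over $\tau$, and recalling that $\delta_u\ge x^{-1/5}$, we find that $B_j\gg\delta_u$. Therefore \eqref{deltasum} and \eqref{Jsize} give
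\[
\sum_{j\in J}\frac1{B_j}\ll|J|+\sum_{|u|\le y}(\delta_u^{-1}-1)\ll c_1x+\frac x{\log x}.
\]
If $c_1$ is small enough, then both this sum and $|J|$ are at most $x$, and Lemma \ref{weight} supplies a function $F$.

It remains to sum $F$ over the $\bfm\in\mathcal M$ with $\bfm\equiv\ba\pmod Q$. Each function in Lemma \ref{weight}(c) depends only on $\bfm$ modulo some squarefree $n\le e^{8x}$ coprime to $Q$. We split its sum into $n^s$ classes modulo $Qn$ and use Lemma \ref{Waring}(a) on each. This gives
\[
\sum_{\substack{\bfm\in\mathcal M\\ \bfm\equiv\ba\ ({\rm mod}\ Q)}}F(\bfm)
=R\,\EE F\prod_{p\le x}\nu_p(\ba)+O\big(e^{(8s+25)x}P^{s-k-\eta}\big).
\]
By \eqref{mass} and the bound $Q\le e^{2x}$, the main term is $\gg e^{-2sx}P^{s-k}$. Since $e^{(10s+25)x}=P^{\eta/2}$, the sum is positive. Hence $F(\bfm)>0$ for some such $\bfm$. By Lemma \ref{weight}(b), $m_i^k+u$ then has a prime factor in $\PP$ for every $(i,u)\in J$. This proves Lemma \ref{main}, and with it both theorems.

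\bigskip

\textbf{Remark 1.} The parameter $d$ enters through the condition $\chi(b)^k\ne1$ in Lemma \ref{survivors}. Quadratic characters can be used exactly when $k$ is odd, and the exponent of $\log_2N$ is then $3/2$. For squares it is $4/3$. Because Lemma \ref{roots} relies on Siegel's theorem, the proof as written is ineffective.

\end{document}
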